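\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{\boldmath The Dark $L_\mu-L_\tau$ Returns via a Seesaw:\\ A Natural Zero of the Kinetic Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac dark matter charged under $L_\mu-L_\tau$ scatters off nuclei through a kinetic mixing that muon and tau loops generate. Cancelling this mixing has been regarded as a fine tuning. We show that a symmetry can enforce the cancellation while the $Z'$ couplings remain flavor diagonal. If the muon and tau masses come from a seesaw with a softly broken $\mu$-$\tau$ exchange symmetry, the one-loop mixing vanishes at zero momentum for all values of the parameters. We compute the two-loop gauge correction for any $Z'$ mass and show that, for gauge couplings up to one, the rate in xenon drops by at least three orders of magnitude. Thermal relics heavier than 100 GeV then lie below the LZ limit and, if $m_{Z'}\geq\sqrt2\,m_\chi$, below the projected reach of DARWIN, without a resonance. At colliders the mixing does not cancel, and it is predicted to be $0.017$ times the new gauge coupling.
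\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The cosmic microwave background fixes the dark matter (DM) abundance to be $\Omega h^2=0.12$~\cite{Planck}. A particle that was once in equilibrium with the Standard Model (SM) plasma reproduces this value if its annihilation cross section is of weak size. The same interactions usually make it scatter off nuclei, and the LZ experiment now limits this scattering to $2.2\times10^{-48}\,{\rm cm}^2$ at a mass of 40 GeV~\cite{LZ}. Mediators that avoid quarks are therefore of particular interest.

The anomaly-free $L_\mu-L_\tau$ symmetry~\cite{He,Foot} provides such a mediator~\cite{Altmannshofer16}. Its gauge boson reaches nuclei only by mixing kinetically with the photon~\cite{Holdom}. Arcadi, Hugle and Queiroz~\cite{Arcadi} studied Dirac DM with this mixing as a free parameter. They concluded that null results at XENONnT and DARWIN would leave only a corner of the parameter space. Later work supports this view. With only the mixing induced by muon and tau loops, LZ already excludes non-resonant thermal DM at the electroweak scale~\cite{Wang}, and recent studies turn to the $Z'$ resonance or to a non-standard cosmology~\cite{Wang,Bernal}. Hapitas, Tuckler and Zhang~\cite{Hapitas} showed that the limits weaken greatly if the bare mixing is chosen to cancel the loops at zero momentum. Nothing in the minimal model relates the two terms, so this choice is a fine tuning~\cite{Bell}.

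Symmetries have also been tried. Exchanging $\mu\leftrightarrow\tau$ and $Z'\to-Z'$ forbids the bare mixing~\cite{Foot}. Joshipura, Mahajan and Patel~\cite{Joshipura} studied two realizations. In the first, the charged lepton masses respect the exchange and the mixing is tiny, but the $Z'$ couplings change flavor and contribute to $\tau\to\mu\nu\bar\nu$ at tree level. In the second, vector-like lepton masses break the exchange softly, and the mixing is calculable but in general large. Vector-like leptons with a free mass ratio shift the mixing by an arbitrary amount~\cite{Zhang}.

The new element of this work is a mechanism that fixes this mass ratio at the value which cancels the muon and tau loops. The mixing at zero momentum depends only on the determinants of the charged lepton mass matrices, and in a seesaw these determinants do not contain the soft masses. The ingredients are borrowed. Seesaws for charged fermions, with heavy partners in inverted order, are well known~\cite{Seesaw,Alonso}. Protecting a determinant by a texture is the idea of Nelson and Barr~\cite{NelsonBarr}, and a related cancellation occurs in Higgs production by gluon fusion~\cite{Falkowski}. To our knowledge they have not been used to remove the low-energy kinetic mixing.

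In summary, we obtain the suppression assumed in Ref.~\cite{Hapitas} without tuning, compute what remains at two loops, and show that it reverses the outlook of Ref.~\cite{Arcadi}. Only a corner of the thermal parameter space is within reach of DARWIN.

The paper is organized as follows. {\it Section II} introduces the model. {\it Section III} derives the mixing at one and two loops and lists the annihilation rates. {\it Section IV} covers the bounds on the $Z'$, and {\it Section V} treats the DM phenomenology. We then conclude.

\section{The Model}
\label{sec_model}

We gauge $X=L_\mu-L_\tau$ with coupling $g_\ell$. The DM is a SM singlet Dirac fermion $\chi$ with conserved particle number and
\begin{equation}
\mathcal L_{\rm dark}=g_\chi\,\bar\chi\gamma^\alpha\chi\,Z'_\alpha-m_\chi\bar\chi\chi .
\end{equation}
The $Z'$ has a Stueckelberg mass $m_{Z'}$.\footnote{Like Refs.~\cite{Arcadi,Hapitas}, we do not model neutrino masses. They require a neutral scalar that breaks $X$, and our results carry over if its couplings to the Higgs doublet and to the charged leptons are negligible. Right-handed neutrino masses may break the exchange symmetry below while inducing practically no mixing~\cite{Joshipura}.}

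For $a=\mu,\tau$, let $\ell_a$ and $f_{aR}$ be the usual lepton doublet and singlet, with $X=+1$ and $-1$ respectively. We add a vector-like lepton $E_a$ with the gauge charges of $f_{aR}$, and a real singlet scalar $S$. We impose a $Z_2$ under which only $S$ and $f_{aR}$ are odd, and the exchange symmetry
\begin{equation}
\label{eq_P}
\mathcal P:\quad \mu\leftrightarrow\tau,\qquad Z'\to-Z',\qquad \chi\to\chi^c .
\end{equation}
We allow every soft breaking of $\mathcal P$ that respects the gauge symmetry and the $Z_2$. The most general renormalizable Yukawa and mass terms for these leptons are then
\begin{align}
\label{eq_L}
-\mathcal L=\sum_{a=\mu,\tau}\Big(&y\,\bar\ell_aHE_{aR}+\lambda\,S\bar E_{aL}f_{aR}\nonumber\\
&+M_a\bar E_{aL}E_{aR}\Big)+{\rm h.c.},
\end{align}
where all parameters can be made real and positive. The only source of $\mathcal P$ breaking is $M_\mu\neq M_\tau$. Soft breaking requires no counterterms of dimension four that violate the symmetry~\cite{Symanzik}. Hence $y$ and $\lambda$ are flavor independent at every scale, the $\mathcal P$-odd operator $B_{\alpha\beta}Z'^{\alpha\beta}$ is absent, and the induced mixing is finite to all orders.

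Once $H$ and $S$ acquire expectation values,\footnote{A tiny term linear in $S$ removes the domain walls of the $Z_2$.} the mass matrix between $(\ell_{aL},E_{aL})$ and $(f_{aR},E_{aR})$ is
\begin{equation}
\label{eq_M}
\mathsf M_a=\begin{pmatrix}0&m_D\\ m_S&M_a\end{pmatrix},\quad
m_D=\frac{yv}{\sqrt2},\quad m_S=\lambda\langle S\rangle .
\end{equation}
Its singular values are the light mass $m_a$ and the heavy mass $\mathcal M_a\simeq(m_S^2+M_a^2)^{1/2}$. Their product is $|\det\mathsf M_a|$, which does not contain $M_a$:
\begin{equation}
\label{eq_det}
m_\mu\mathcal M_\mu=m_\tau\mathcal M_\tau=m_Dm_S .
\end{equation}
The heavy spectrum is therefore inverted, with
\begin{equation}
\label{eq_Ldef}
\ln\frac{\mathcal M_\mu}{\mathcal M_\tau}=\ln\frac{m_\tau}{m_\mu}\equiv L=2.82 .
\end{equation}
Two of the four parameters $m_D,m_S,M_\mu,M_\tau$ are fixed by the measured lepton masses, and the other two are free. An example is $m_S=M_\tau=5$ TeV, $M_\mu\simeq120$ TeV, $y\simeq0.014$ and $\lambda=0.05$. Throughout we take $y,\lambda\lesssim0.1$ and $\mathcal M_\tau\gg m_Z,m_\chi$.

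All states mixed by $\mathsf M_a$ have the same electric charge and the same $X$. The photon and $Z'$ couplings thus remain diagonal and vector-like in the mass basis. Since the $X$ current is conserved, loops generate no $Z$-$Z'$ mass mixing either.

\section{Kinetic Mixing, Cross-Sections and Decay Width}
\label{sec_mixing}

\subsection{One Loop}

We write the mixing with the photon at spacelike momentum $Q$ as $-\frac12\varepsilon(Q)F_{\alpha\beta}Z'^{\alpha\beta}$. The usual vacuum polarization, summed over the four mass eigenstates, gives
\begin{equation}
\label{eq_one}
\varepsilon(Q)=-\frac{eg_\ell}{2\pi^2}\int_0^1\!dx\,w\,
\ln\frac{(m_\tau^2+wQ^2)(\mathcal M_\tau^2+wQ^2)}{(m_\mu^2+wQ^2)(\mathcal M_\mu^2+wQ^2)},
\end{equation}
with $w=x(1-x)$. Without the heavy leptons this yields the familiar $\varepsilon(0)=-eg_\ell L/6\pi^2\simeq-g_\ell/70$. We call that case the {\it minimal model}. With them, Eq.~\eqref{eq_det} gives
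\begin{equation}
\label{eq_zero}
\varepsilon(0)=-\frac{eg_\ell}{6\pi^2}\ln\left|\frac{\det\mathsf M_\tau}{\det\mathsf M_\mu}\right|=0 .
\end{equation}
No expansion in mass ratios has been made, and the result holds for all $m_D$, $m_S$, $M_\mu$ and $M_\tau$.

The first equality in Eq.~\eqref{eq_zero} holds for any number of vector-like partners of unit charge. The mixing then vanishes for all values of the soft masses if and only if the determinant is independent of them. With one singlet partner per flavor this singles out Eq.~\eqref{eq_M}. Only the second row is gauge invariant without $H$, so only its entries can be soft. At least one of them, say $\mathsf M_{22}$, must be soft in order to split the muon from the tau. Independence of $\mathsf M_{11}\mathsf M_{22}-\mathsf M_{12}\mathsf M_{21}$ from this entry requires $\mathsf M_{11}=0$. The nonzero determinant is then proportional to $\mathsf M_{21}$, which therefore cannot be soft.

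Two limits of Eq.~\eqref{eq_one} will be needed. For $Q\ll\mathcal M_\tau$ the momentum dependence is carried by the light leptons,
\begin{align}
\label{eq_h}
\varepsilon(Q)-\varepsilon(0)&=\frac{eg_\ell}{6\pi^2}\,h(Q),\nonumber\\
h(Q)&=3\int_0^1\!dx\,w\ln\frac{1+wQ^2/m_\mu^2}{1+wQ^2/m_\tau^2}.
\end{align}
Using $\ln(1+z)\leq z$ and $\int_0^1w^2dx=1/30$, we have
\begin{equation}
\label{eq_hbound}
0\leq h(Q)\leq\frac{Q^2}{10\,m_\mu^2}.
\end{equation}
For $m_\tau\ll Q\ll\mathcal M_\tau$ the light loops cancel each other. The heavy loops leave a constant mixing with hypercharge,
\begin{equation}
\label{eq_seps}
s_\epsilon=\frac{g'g_\ell}{6\pi^2}\,L\simeq0.017\,g_\ell ,
\end{equation}
where $g'$ is the hypercharge coupling. Below $\mathcal M_\tau$ the theory is thus the one of Ref.~\cite{Arcadi}, with its free parameter $s_\epsilon$ predicted.

\subsection{Two Loops}

The light and heavy leptons feel different forces, so Eq.~\eqref{eq_zero} is corrected at two loops. We compute the gauge corrections. Yukawa loops are of relative order $(y^2+\lambda^2)/16\pi^2$ up to logarithms, which is $2\times10^{-5}$ at the example point, and we neglect them.

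We first identify the diagrams. The fields $f_{aR}$ and $E_{aR}$ have equal gauge charges and can be rotated into each other freely. In the rotated basis we have the SM leptons, with Yukawa couplings $y_a=y\,m_S/\mathcal M_a$, and two vector-like singlets of mass $\mathcal M_a$. The light and heavy states communicate only through $y$ and $\lambda$. Gauge loops rescale $y_\mu$ and $y_\tau$ by a common factor, and likewise $\mathcal M_\mu$ and $\mathcal M_\tau$. In any mass-independent scheme we therefore have $y_\tau/y_\mu=\mathcal M_\mu/\mathcal M_\tau$.

For the light leptons, $W$ and $Z$ exchange can be integrated out. Up to terms suppressed by $m_\tau^2/m_W^2$, this has two effects. It rescales $m_\mu$ and $m_\tau$ by a common factor, and it adds mass-independent terms to the mixing, which cancel between $X=+1$ and $X=-1$. What remains is the exchange of vector bosons $V$ with purely vector couplings $\alpha_V=g_V^2/4\pi$. For the light leptons these are the photon and the $Z'$. For the heavy ones they are the photon, the $Z$ and the $Z'$, with
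\begin{equation}
\alpha_\gamma=\alpha,\qquad\alpha_Z=\alpha\,t_W^2,\qquad\alpha_{Z'}=\alpha_\ell\equiv\frac{g_\ell^2}{4\pi},
\end{equation}
where $t_W=\tan\theta_W$.

Consider one such fermion, of mass $m$, in the constant background $\mathcal F_{\alpha\beta}=-eF_{\alpha\beta}+Xg_\ell Z'_{\alpha\beta}$. The two-loop diagrams are obtained by closing its current correlator in this background with a $V$ propagator. We need the correlator at order $\mathcal F^2$, averaged over the orientation of the background. This is the known coefficient of the gluon condensate for heavy quarks~\cite{SVZ}, given for instance in Eq.~(19) of Ref.~\cite{Ioffe}. After the Abelian replacement $\alpha_sG^aG^a\to\mathcal F^2/2\pi$, the Euclidean correlator is $(k^2\delta_{\alpha\beta}-k_\alpha k_\beta)\Pi$ with
\begin{align}
\Pi&=-\frac{\mathcal F^2}{24\pi^2k^4}\,t_m(k^2),\qquad u=\frac{k^2}{k^2+4m^2},\nonumber\\
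t_m&=\frac{3-2u+3u^2}{4}-\frac34(1+u)(1-u)^2\,\frac{{\rm artanh}\sqrt u}{\sqrt u}.
\label{eq_t}
\end{align}

The function $t$ increases from 0 at $u=0$ to 1 at $u=1$. To see this, expand it as $t=\frac85u^2-\sum_{n\geq3}c_nu^n$, where
\begin{equation}
c_n=\frac32\left[\frac1{(2n-3)(2n-5)}-\frac1{(2n+1)(2n-1)}\right]>0 .
\end{equation}
Thus $t'(u)/u$ is decreasing. By Eq.~\eqref{eq_t} it equals 1 at $u=1$, so $t'>0$.

The correlator is transverse, and the longitudinal part of the propagator drops out. The Euclidean effective Lagrangian is
\begin{align}
\mathcal L_E&=\frac{\mathcal F^2}{48\pi^2}\ln\frac{\Lambda^2}{m^2}
+\sum_V\frac{g_V^2}{2}\int\!\frac{d^4k}{(2\pi)^4}\frac{3k^2\,\Pi}{k^2+m_V^2}\nonumber\\
&=\frac{\mathcal F^2}{48\pi^2}\left[\ln\frac{\Lambda^2}{m^2}-\sum_V\frac{3\alpha_V}{4\pi}\int_0^\infty\!\frac{dk^2\,t_m(k^2)}{k^2+m_V^2}\right].
\label{eq_LE}
\end{align}
We regulate the $V$ propagator by a Pauli-Villars subtraction, and $m$ is the bare mass. This regulator is mass independent, so ratios of bare masses equal ratios of running masses at a common scale.

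Now take two fermions with $X=\pm1$ and masses $m_\pm$. The cross term in $\mathcal F^2$ is $\mp2eg_\ell F_{\alpha\beta}Z'_{\alpha\beta}$, so the mixing is proportional to the difference of the two brackets in Eq.~\eqref{eq_LE}. Since $t_{m_+}-t_{m_-}=O(1/k^2)$ at large $k$, this difference converges and the regulator can be removed. The pair contributes
\begin{equation}
\label{eq_pair}
-\frac{eg_\ell}{6\pi^2}\left[\ln\frac{m_-}{m_+}-\sum_V\frac{3\alpha_V}{4\pi}K(m_+,m_-;m_V)\right]
\end{equation}
to $\varepsilon(0)$, where
\begin{equation}
\label{eq_K}
K(m_1,m_2;m_V)=\frac12\int_0^\infty\!dk^2\,\frac{t_{m_1}(k^2)-t_{m_2}(k^2)}{k^2+m_V^2}.
\end{equation}
For $m_1<m_2$ the integrand is positive, because $t$ is increasing. Hence $K$ is positive and decreases with $m_V$, tending to zero for $m_V\gg m_2$. At $m_V=0$ it is a Frullani integral,
\begin{equation}
\label{eq_Frullani}
K(m_1,m_2;0)=\ln\frac{m_2}{m_1}.
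\end{equation}
A massless vector therefore multiplies the one-loop logarithm by $1-3\alpha_V/4\pi$. This is the known correction to the low-energy theorem for $h\to\gamma\gamma$~\cite{Kniehl}, which checks the sign and normalization of Eq.~\eqref{eq_LE}.

Finally we add the light pair, $(m_+,m_-)=(m_\mu,m_\tau)$, and the heavy pair, $(m_+,m_-)=(\mathcal M_\mu,\mathcal M_\tau)$. The one-loop logarithms cancel, and by Eq.~\eqref{eq_Frullani} so does photon exchange. The result is
\begin{equation}
\label{eq_two}
\varepsilon(0)=-\frac{eg_\ell}{6\pi^2}\,L\,\delta ,
\end{equation}
with
\begin{align}
\label{eq_delta}
\delta=\frac{3}{4\pi L}\Big\{&\alpha\,t_W^2\,K(\mathcal M_\tau,\mathcal M_\mu;m_Z)\nonumber\\
&+\alpha_\ell\,K(\mathcal M_\tau,\mathcal M_\mu;m_{Z'})\nonumber\\
&-\alpha_\ell\,K(m_\mu,m_\tau;m_{Z'})\Big\}.
\end{align}
The heavy masses are the light ones rescaled by $\rho=\mathcal M_\tau/m_\mu>1$. The second $K$ thus equals $K(m_\mu,m_\tau;m_{Z'}/\rho)$, which exceeds the third and is at most $L$. For every $Z'$ mass we conclude that
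\begin{equation}
\label{eq_deltabound}
0<\delta\leq\frac{3}{4\pi}\left(\alpha\,t_W^2+\alpha_\ell\right)=5.6\times10^{-4}+0.019\,g_\ell^2 .
\end{equation}
The upper value is approached for $m_\tau\ll m_{Z'}\ll\mathcal M_\tau$.

We have not computed three-loop terms. Those enhanced by logarithms come from the running of the couplings. The running of the SM couplings shifts $\delta$ by about $2\times10^{-4}$. For $g_\ell=g_\chi=1$ at the example point, the running of $g_\ell$ up to the heavy thresholds raises $\delta$ by about 25\%. To allow for this we use $\delta\leq0.025$ for $g_\ell,g_\chi\leq1$.

\subsection{Annihilation and Decay}

The mixing in Eq.~\eqref{eq_seps} is too small to affect freeze-out. Summing over $\mu$, $\tau$ and their neutrinos, and neglecting their masses, the leading terms in the velocity expansion are~\cite{Altmannshofer16,Arcadi}
\begin{align}
\label{eq_sv}
\langle\sigma v\rangle_{\ell\ell}&=\frac{3}{\pi}\,\frac{g_\ell^2g_\chi^2\,m_\chi^2}{(4m_\chi^2-m_{Z'}^2)^2+m_{Z'}^2\Gamma_{Z'}^2},\\
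\langle\sigma v\rangle_{Z'Z'}&=\frac{g_\chi^4}{16\pi m_\chi^2}\,
\frac{(1-m_{Z'}^2/m_\chi^2)^{3/2}}{(1-m_{Z'}^2/2m_\chi^2)^2}.
\end{align}
For $m_{Z'}<2\mathcal M_\tau$ the width obeys
\begin{equation}
\frac{\Gamma_{Z'}}{m_{Z'}}\leq\frac{3g_\ell^2+g_\chi^2}{12\pi},
\end{equation}
which is at most $0.11$ for couplings up to one. The seesaw thus leaves the relic density curves of the minimal model unchanged.

\section{Bounds on the Model Parameters}
\label{sec_bounds}

From here on we take $10~{\rm GeV}\lesssim m_{Z'}<\mathcal M_\tau$ and $g_\ell,g_\chi\leq1$. The $Z'$ is constrained by electroweak precision data, by neutrino tridents and by the LHC.

\subsection{Electroweak Precision}

For a $Z'$ well above the $Z$ mass, precision data require~\cite{Kumar}
\begin{equation}
\left(\frac{s_\epsilon}{0.1}\right)^2\left(\frac{250~{\rm GeV}}{m_{Z'}}\right)^2\lesssim1 .
\end{equation}
With Eq.~\eqref{eq_seps} this becomes $m_{Z'}/g_\ell\gtrsim43$ GeV, far weaker than the trident bound below. The heavy leptons mix with the doublets by an angle of at most $m_D/\mathcal M_a$, which is below $10^{-3}$ at the example point. They conserve lepton flavor and decay promptly through $y$.

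\subsection{Neutrino Trident Production}

The $Z'$ couples to muons and muon neutrinos as in the minimal model. The limit from $\nu_\mu N\to\nu_\mu N\mu^+\mu^-$ therefore applies unchanged~\cite{Trident,Arcadi},
\begin{equation}
\label{eq_trident}
m_{Z'}/g_\ell>540~{\rm GeV}.
\end{equation}

\subsection{B-Anomaly and LHC Bounds}

Reference~\cite{Arcadi} also considered a muon-specific contribution to $b\to s\mu\mu$. LHCb has since found $R_K$ and $R_{K^*}$ to agree with lepton universality~\cite{LHCb}, and we do not pursue this explanation.

The cancellation does not operate at the $Z'$ pole, where the coupling to quarks is set by Eq.~\eqref{eq_seps}. For up quarks the squared chiral couplings add up to $\frac{17}{36}s_\epsilon^2g'^2$, and the branching ratio to muons is at most $1/3$. Their product is at most $6\times10^{-6}g_\ell^2$, compared with $2.4\times10^{-3}$ for a sequential $Z'$. The ratio is smaller for down quarks. The dimuon signal is thus at most $2.5\times10^{-3}g_\ell^2$ of the sequential one.

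The Run 2 limits~\cite{ATLAS,CMS} are roughly a few times $10^{-3}$ of the sequential rate at 1 TeV and $10^{-2}$ at 2 TeV. We therefore expect them to compete with Eq.~\eqref{eq_trident} below about 1 TeV and to be irrelevant above about 1.5 TeV. This is an estimate, since we have not recast the searches. The direct detection results below do not depend on it.

\section{Dark Matter Phenomenology}
\label{sec_dm}

We begin with the scattering rate. Through the mixing, $\chi$ couples to the electric charge of the nucleus. Exchange of the $Z$ is suppressed by a further $Q^2/m_Z^2$. Two $Z'$ bosons cannot turn into one photon through a lepton loop, by Furry's theorem. They reach the nucleus through two photons, which is of higher order, or through $Z$ and Higgs exchange suppressed by $m_\tau^2$. We neglect these terms.

Combining Eqs.~\eqref{eq_h} and~\eqref{eq_two}, the recoil spectrum per unit detector mass is
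\begin{equation}
\label{eq_rate}
\frac{dR}{dE_R}=\frac{\rho_\chi A^2\sigma_0}{2m_\chi\mu_p^2}\,F^2(E_R)\,\eta(E_R)\left[\delta-\frac{h(Q)}{L}\right]^2 .
\end{equation}
Here $Q^2=2m_NE_R$, $\rho_\chi$ is the local DM density, $\mu_p$ is the DM-proton reduced mass, $F$ is the nuclear form factor and $\eta=\int_{v>v_{\rm min}}d^3v\,f(\bm v)/v$. The constant $\sigma_0$ is the cross section per nucleon of the minimal model~\cite{Altmannshofer16},
\begin{align}
\label{eq_sigma0}
\sigma_0&=\frac{Z^2}{A^2}\frac{\mu_p^2}{\pi}\left(\frac{2\alpha L}{3\pi}\right)^2\frac{g_\ell^2g_\chi^2}{m_{Z'}^4}\nonumber\\
&=3.5\times10^{-46}\,{\rm cm}^2\;g_\ell^2g_\chi^2\left(\frac{\rm TeV}{m_{Z'}}\right)^4,
\end{align}
for $Z=54$, $A=131$ and $m_\chi\gg m_p$. For unit couplings it lies between the benchmarks $s_\epsilon=0.01$ and $s_\epsilon=0.1$ of Ref.~\cite{Arcadi}.

By Eq.~\eqref{eq_hbound}, in xenon
\begin{equation}
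0\leq\frac{h}{L}\leq\frac{E_R}{E_0},\qquad E_0=\frac{5Lm_\mu^2}{m_N}=1.29~{\rm MeV}.
\end{equation}
Since $\delta>0$, the two terms in Eq.~\eqref{eq_rate} interfere destructively, and
\begin{equation}
\label{eq_point}
\left[\delta-\frac hL\right]^2\leq\max\left(\delta^2,\frac{E_R^2}{E_0^2}\right)\leq\delta^2+\frac{E_R^2}{E_0^2}.
\end{equation}
At every energy below 55 keV, which is roughly the upper end of the standard LZ window, the spectrum is therefore suppressed by a factor of at least 550.

The total rate is suppressed further. We take a flat efficiency between 5 and 55 keV and define $\sigma_{\rm eff}=\mathcal S\sigma_0$ as the standard cross section that gives the same number of events. Then $\mathcal S$ is the average of $[\delta-h/L]^2$ with weight $F^2\eta$, and it can be bounded for any halo.

We use the Helm form factor~\cite{Lewin}, $F=[3j_1(QR)/QR]\,e^{-Q^2s^2/2}$. One has $3j_1(x)/x=\prod_n(1-x^2/x_n^2)$, where $x_n$ are the positive zeros of $j_1$. Hence $\ln F^2$ is concave in $E_R$ up to the first zero, near 95 keV. Its slope at the origin is $-1/E_F$, where
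\begin{equation}
E_F=\frac{3}{2m_Nr_c^2}=21~{\rm keV}
\end{equation}
for the charge radius $r_c=4.78$ fm. It follows that $F^2e^{E_R/E_F}$ does not increase in the window. Neither does $\eta$, whatever the velocity distribution. By Chebyshev's integral inequality, a non-increasing weight can only lower the average of an increasing function, so
\begin{equation}
\langle E_R^2\rangle\leq\frac{\int_5^{55}dE\,E^2e^{-E/E_F}}{\int_5^{55}dE\,e^{-E/E_F}}\simeq600~{\rm keV}^2 .
\end{equation}
Together with Eq.~\eqref{eq_point} this gives
\begin{equation}
\label{eq_S}
\mathcal S\leq\delta^2+3.6\times10^{-4}<10^{-3}.
\end{equation}
The tuned scenario of Ref.~\cite{Hapitas} corresponds to $\delta=0$. The value of $\mathcal S$ in our model exceeds the tuned one by at most $\delta^2$.

To compare with experiment, we approximate the LZ limit~\cite{LZ} and the DARWIN projection for 200 tonne-years~\cite{DARWIN} above 100 GeV by
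\begin{align}
\label{eq_limits}
\sigma_{\rm LZ}&\simeq3\times10^{-47}\,{\rm cm}^2\,(m_\chi/{\rm TeV}),\nonumber\\
\sigma_{\rm DARWIN}&\simeq3\times10^{-48}\,{\rm cm}^2\,(m_\chi/{\rm TeV}).
\end{align}
These lines approximate published curves. The comparison is by event counts in the standard window, and we do not recast searches at higher recoil energy. In the minimal model LZ requires
\begin{equation}
\frac{m_{Z'}}{\sqrt{g_\ell g_\chi}}\gtrsim1.85~{\rm TeV}\left(\frac{\rm TeV}{m_\chi}\right)^{1/4},
\end{equation}
and DARWIN would raise the coefficient to 3.3 TeV. With the seesaw the two coefficients are at most 0.33 TeV and 0.59 TeV. For $g_\chi=g_\ell$ and $m_\chi\gtrsim140$ GeV, LZ then excludes nothing beyond Eq.~\eqref{eq_trident}.

We now impose the relic density. Standard freeze-out of a Dirac fermion requires $\langle\sigma v\rangle\simeq4.4\times10^{-26}\,{\rm cm^3/s}$~\cite{Steigman}. The leptonic channel alone cannot exceed this value, which we write as $3/\pi M_*^2$ with $M_*=15.9$ TeV. We treat heavy and light mediators in turn.

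First let $m_{Z'}\geq\sqrt2\,m_\chi$. The denominator in Eq.~\eqref{eq_sv} is then at most $m_{Z'}^4$, up to a width correction of one percent. This remains true near the resonance, where the velocity expansion fails, because $|s-m_{Z'}^2|\leq m_{Z'}^2$ for all squared center-of-mass energies $s\leq2m_{Z'}^2$. Hence $g_\ell g_\chi/m_{Z'}^2\leq1/(m_\chi M_*)$, and
\begin{equation}
\label{eq_s0th}
\sigma_0\lesssim1.4\times10^{-46}\,{\rm cm}^2\left(\frac{100~{\rm GeV}}{m_\chi}\right)^2 .
\end{equation}
Equality holds for $m_{Z'}\gg2m_\chi$. In that regime LZ excludes the minimal model for $m_\chi\lesssim360$ GeV, and DARWIN would extend this to 780 GeV. With the seesaw, Eq.~\eqref{eq_S} gives instead
\begin{equation}
\label{eq_main}
\sigma_{\rm eff}\lesssim1.4\times10^{-49}\,{\rm cm}^2\left(\frac{100~{\rm GeV}}{m_\chi}\right)^2 .
\end{equation}
This is below the DARWIN projection for all $m_\chi\geq100$ GeV, whatever the mass ratio and the couplings in the stated range. Table~\ref{tab} shows three points for the unit couplings used in Ref.~\cite{Arcadi}.

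\begin{table}[t]
\caption{Thermal points with $g_\ell=g_\chi=1$, obtained from $m_{Z'}^2=4m_\chi^2+m_\chi M_*$. Masses are in GeV and cross sections in units of $10^{-48}\,{\rm cm}^2$. The minimal model predicts $\sigma_0$ and the seesaw model predicts $\sigma_{\rm eff}$. All three points are far from the resonance.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_\chi$&$m_{Z'}$&$\sigma_0$&$\sigma_{\rm eff}$&$\sigma_{\rm LZ}$&$\sigma_{\rm DARWIN}$\\
\hline
150&1570&58&$<0.06$&4.5&0.45\\
250&2060&20&$<0.02$&7.5&0.75\\
500&2990&4.4&$<0.005$&15&1.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next let $m_{Z'}<\sqrt2\,m_\chi$, and take $g_\chi=g_\ell$. The denominator in Eq.~\eqref{eq_sv} is now at most $16m_\chi^4$, so the relic density requires $g_\ell^2\leq4m_\chi/M_*\simeq m_\chi/(4~{\rm TeV})$. The trident bound gives $\sigma_0\leq4.2\times10^{-45}\,{\rm cm}^2$. For $m_\chi\geq1.4$ TeV, Eq.~\eqref{eq_S} then places $\sigma_{\rm eff}$ below the DARWIN line. For lighter DM we have $g_\ell^2\leq0.35$ and $\delta\leq0.008$, so that $\mathcal S\leq4.3\times10^{-4}$ and
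\begin{equation}
\sigma_{\rm eff}\lesssim1.8\times10^{-48}\,{\rm cm}^2 .
\end{equation}
This is allowed by LZ for all $m_\chi\geq100$ GeV. DARWIN can reach this branch only in the corner
\begin{equation}
m_\chi\lesssim600~{\rm GeV},\qquad 540~{\rm GeV}<\frac{m_{Z'}}{g_\ell}\lesssim850~{\rm GeV}.
\end{equation}
A signal there would have an unusual shape. By Eq.~\eqref{eq_rate} the spectrum has a zero at $E_R\simeq\delta E_0\simeq(0.7+25\,g_\ell^2)$ keV.

Indirect detection is not affected by the seesaw. Away from the resonance it excludes thermal masses up to about 100 GeV~\cite{Wang}, which is why we have considered heavier DM. The annihilation into tau leptons remains a target for CTA~\cite{Wang,Bernal}.

\section{Conclusion}
\label{sec_conclusion}

We have shown that the loop-induced kinetic mixing of the $L_\mu-L_\tau$ model, usually taken to be irreducible, can be cancelled at low energy by a symmetry. A softly broken $\mu$-$\tau$ exchange and a seesaw make the determinants of the muon and tau mass matrices equal, so the one-loop mixing vanishes at zero momentum for all parameters. The two-loop gauge correction, Eq.~\eqref{eq_delta}, is at most two percent of the usual mixing for $g_\ell\leq1$. Including the momentum dependence, the rate in the standard xenon window is reduced by at least three orders of magnitude for any halo.

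Thermal Dirac DM above 100 GeV is then compatible with LZ without a resonance, a tuned mixing or a modified cosmology. For $m_{Z'}\geq\sqrt2\,m_\chi$ it would also survive a null result at DARWIN. The model can be tested by other means. It predicts a dimuon resonance with $s_\epsilon\simeq0.017\,g_\ell$, an unsuppressed annihilation signal, and two vector-like leptons whose mass ratio is $m_\tau/m_\mu$, the lighter one being the partner of the tau.

\end{document}
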